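\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\renewcommand{\labelenumi}{\roman{enumi})}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\ra}{\rightarrow}
\newcommand{\git}{/\!/}
\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cH{\mathcal H}
\def\cI{\mathcal I}\def\cJ{\mathcal J}\def\cL{\mathcal L}\def\cO{\mathcal O}
\def\cR{\mathcal R}\def\cS{\mathcal S}\def\cU{\mathcal U}\def\cV{\mathcal V}
\def\cZ{\mathcal Z}
\def\CC{\mathbb C}\def\PP{\mathbb P}\def\QQ{\mathbb Q}
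\def\fm{\mathfrak m}\def\fn{\mathfrak n}
\def\GL{\mathrm{GL}}

\title{Hilbert's fourteenth problem for Harder--Narasimhan strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoskins and Kirwan proposed constructing moduli spaces of sheaves of fixed Harder--Narasimhan type as GIT quotients of unstable strata, using a perturbation of the canonical linearisation. We show that these quotients need not be of finite type. On every smooth complex projective variety of positive dimension, other than curves of genus at most one, there is a stratum whose ring of invariants is not finitely generated for any sufficiently small positive perturbation. Moreover, the corresponding semistable locus has no categorical quotient of finite type. In dimension at least two this already happens in rank two, and on curves it happens for filtrations of length three.
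\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected complex projective variety with an ample line bundle. The torsion free sheaves on $X$ of Harder--Narasimhan type $\tau=(P_1,\dots,P_s)$ form an algebraic stack $\cS_\tau$. Taking successive quotients gives a morphism
\[ \pi:\cS_\tau\ra M_\tau:=M^{ss}(X,P_1)\times\dots\times M^{ss}(X,P_s) \]
to a product of moduli spaces of semistable sheaves. This morphism forgets all the extension data, and one would like a moduli space which retains it.

Geometric invariant theory (GIT) suggests a candidate. Hoskins and Kirwan \cite{HK} identified the sheaves of type $\tau$ with a union of components of an unstable stratum $S_\beta$, in the sense of \cite{hesselink,kirwan}, and Hoskins \cite{hoskins} obtained a corresponding result for complexes. In this description $\cS_\tau$ is a quotient stack $[Y/P]$ for a parabolic group $P$. The projective closure $\overline Y$ has a canonical linearisation $\cL$, whose quotient is $M_\tau$. Both papers raise the problem of taking the quotient for a perturbation of $\cL$ instead (\cite{HK} Remark 8.1 and \cite{hoskins} $\S$5). For a character $\chi$ of $P$ and a small rational number $\epsilon=b/a>0$, this is the projective spectrum of
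\[ R_\epsilon(\chi)=\bigoplus_{k\geq0}H^0\big(\overline Y,(\cL^{a}\otimes\chi^{b})^{k}\big)^P . \]
As $P$ is not reductive, it is not clear that this ring is finitely generated.

Since then, quotients of unstable strata have been a main application of non-reductive GIT \cite{BDHK,BDHK2}. They have been constructed in \cite{BHK,jackson,HJ,qiao}, for $\Theta$-strata of stacks in \cite{modin,CM}, and by relative GIT in \cite{HHJ}. The last of these works with the sheaf of algebras
\[ \cR(\Theta)=\bigoplus_{k\geq0}\pi_*\Theta^{k} \]
on $M_\tau$, where $\Theta$ is the line bundle on $\cS_\tau$ defined by $\chi$. All these constructions either impose a hypothesis on unipotent stabilisers or arrange one by blowing up or subdividing the stratum. To our knowledge, it has remained open whether the quotient of a whole Harder--Narasimhan stratum is always of finite type.

In this paper we show that it is not, and that the failure occurs on almost every $X$. Let $Q(\Theta)=\Proj\cR(\Theta)$, and let $\cS_\tau^{ss}(\Theta)$ be the open substack on which the natural map to $Q(\Theta)$ is defined. We consider perturbations which are \emph{positive} (Definition \ref{positive}). Any other perturbation either has no semistable points or forgets one of the extensions completely.

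\begin{thm}\label{main}
Suppose that $\dim X\geq2$ or that $X$ is a curve of genus $g\geq2$. There is a Harder--Narasimhan type $\tau$ and a sheaf $\cE$ of this type such that, for every positive $\Theta$:
\begin{enumerate}
\item $\cE$ lies in $\cS_\tau^{ss}(\Theta)$, and $Q(\Theta)$ has an infinite dimensional Zariski tangent space at the image of $\cE$. In particular $\cR(\Theta)$ is not finitely generated.
\item No open substack of $\cS^{ss}_\tau(\Theta)$ containing $\cE$ has a categorical quotient in the category of schemes, or of algebraic spaces, of finite type over $\CC$.
\item If $\Theta$ is defined by a character $\chi$ of $P$, then for all sufficiently small rational $\epsilon>0$ the ring $R_\epsilon(\chi)$ is not finitely generated.
\end{enumerate}
If $\dim X\geq2$, we can take $\cE$ of rank two. If $X$ is a curve, we can take $\tau$ of length three, with ranks and degrees $(11,1)$, $(10,0)$ and $(41,\,4-41(g-1))$.
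\end{thm}

By ii), no other construction can produce a finite type space which corepresents the moduli functor of $\Theta$-semistable sheaves. On a curve of genus at most one every Harder--Narasimhan filtration splits, so the hypothesis on $X$ is sharp. On $\PP^2$ the theorem applies to the extensions
\[ 0\ra\cI_W(1)\ra\cE\ra\cI_Z\ra0 \]
whenever the finite subschemes $W$ and $Z$ have lengths $9\leq|W|<|Z|$.

In these examples $\cE$ lies over a special point of $M_\tau$, so one might hope to recover finite generation by removing a closed subset of $M_\tau$. In general this also fails.

\begin{thm}\label{generic}
Let $\tau$ be the Harder--Narasimhan type on $\PP^2$ with quotients $\cO(2)$, $\cI_\Gamma(1)$ and $\cI_Z$, where $|\Gamma|=4$ and $|Z|=9$. If $\Theta$ is positive, then $\cR(\Theta)$ is not finitely generated over any nonempty open subset of $M_\tau$.
\end{thm}

The source of infinite generation is Nagata's counterexample to Hilbert's fourteenth problem \cite{nagata}, in the sharper forms due to Steinberg \cite{steinberg} and Mukai \cite{mukai}. Our task is to find Nagata's action inside $\cS_\tau$, and to show that all its invariants extend in the remaining directions of the stratum. In dimension at least two the action appears when singular points of the two quotients collide. On a curve it appears when nine line bundles simultaneously acquire maps to a stable bundle. Mukai \cite{mukai2} earlier related Nagata's rings to moduli spaces of sheaves, with the opposite aim of proving finite generation. Dr\'ezet and Trautmann (\cite{DT} $\S$1.4) pointed to Nagata's example as a possible obstacle to forming quotients of spaces of morphisms of sheaves.

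The paper is organised as follows. In $\S$\ref{setup} we describe the perturbed quotients and local presentations of a stratum. In $\S$\ref{criterion} we give a criterion which implies all three parts of Theorem \ref{main}. We verify it in dimension at least two in $\S$\ref{higher} and on curves in $\S$\ref{curves}. We conclude in $\S$\ref{conclusion}, where we also indicate what the results leave open.

\subsection*{Notation and conventions}
We work over $\CC$, and semistability of sheaves is in the sense of Gieseker. For flat families of sheaves on $B\times X$ we write $\RHom_B$ for the derived pushforward to $B$ of their derived sheaf of homomorphisms. Characters of a torus $T$ are written additively, and a function $f$ on a $T$-scheme has \emph{degree} $e$ if $f(t\cdot v)=t^ef(v)$.

\section{Perturbed quotients of a stratum}\label{setup}

\subsection{Positive line bundles}

Fix $\tau=(P_1,\dots,P_s)$ with $s\geq2$. An object of $\cS_\tau$ is a family of sheaves with a filtration whose successive quotients $\cF_1,\dots,\cF_s$ are flat families of semistable sheaves with these Hilbert polynomials (cf.\ \cite{nitsure}). Here $\cF_1$ is the subsheaf. The stack $\cS_\tau$ is of finite type, and $\pi$ factors through the product $\cZ_\tau$ of the stacks of semistable sheaves.

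Let $\Theta$ be a line bundle on $\cZ_\tau$ on which the scalar automorphisms of $\cF_i$ act with weight $\theta_i$. We use the same symbol for its pullback to $\cS_\tau$. The signs are such that the scalars $(t_1,\dots,t_s)$ act on $\Ext^1(\cF_j,\cF_i)$ by $t_i/t_j$, and sections of $\Theta$ have degree $(\theta_1,\dots,\theta_s)$.

\begin{defn}\label{positive}
We call $\Theta$ positive if $\theta_1+\dots+\theta_s=0$ and $\theta_1+\dots+\theta_i>0$ for $1\leq i<s$.
\end{defn}

The first condition is necessary for there to be any semistable points. To explain the second, let $\cE_{(i)}$ be the $i$th step in the filtration of $\cE$, and multiply the class of the extension of $\cE/\cE_{(i)}$ by $\cE_{(i)}$ by $t\in\CC$. Along this family a section of $\Theta^k$ is a multiple of $t^{k(\theta_1+\dots+\theta_i)}$. If the partial sum is negative, there are no semistable points. If it is zero, the quotient does not distinguish $\cE$ from $\cE_{(i)}\oplus\cE/\cE_{(i)}$.

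The sheaf $\cR=\cR(\Theta)$ is quasi-coherent, and its formation commutes with flat base change on $M_\tau$. By definition, $\cS_\tau^{ss}(\Theta)$ is the locus where some local section of $\cR_k$ with $k>0$ does not vanish. We write $q:\cS_\tau^{ss}(\Theta)\ra Q(\Theta)$ for the natural morphism.

\subsection{The projective completion}

For large $m$, let $Y$ parametrise the quotients $V\otimes\cO_X(-m)\ra\cE$ of type $\tau$ for which $V\cong H^0(\cE(m))$ and the filtration of $\cE$ induces a fixed flag in $V$. If $P\subset\GL(V)$ is the stabiliser of this flag, then $[Y/P]\cong\cS_\tau$. For suitable choices in Simpson's construction, $Y$ is a union of connected components of the scheme $Y_\beta^{ss}$ attached to an unstable stratum (\cite{HK} $\S$6). Let $\overline Y$ be its closure, and let $\cL$ be an integral positive power of the canonical linearisation, with the scalars acting trivially. We only need the following property.
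\begin{itemize}
\item[$(*)$] Each point of $M_\tau$ has an affine neighbourhood whose preimage in $Y$ is the nonvanishing locus in $\overline Y$ of a $P$-invariant section of a positive power of $\cL$.
\end{itemize}
Such sections are obtained by taking forms on $Z_\beta$ which are invariant under the Levi subgroup and pulling them back along the linear projection $p_\beta$; see \cite{HK} Lemma 3.3 and Proposition 3.6. A character $\chi$ of $P$ factors through the Levi subgroup, so it defines a line bundle $\Theta$ on $\cZ_\tau$. The sections of $\Theta^k$ on $\cS_\tau$ are the $\chi^k$-semi-invariant functions on $Y$.

\subsection{Local presentations}\label{local}

By a \emph{chart} we mean an affine scheme $B$ with an action of a torus $T$ and a fixed point $o$, together with an \'etale morphism $B\git T\ra M_\tau$ and an isomorphism
\[ [B/T]\cong\cZ_\tau\times_{M_\tau}(B\git T). \]
Thus $B$ carries $T$-equivariant families $\cF_i$. The torus $T$ contains their scalar automorphisms, which act trivially on $B$. To \emph{shrink} $B$ is to replace it by the preimage of an affine neighbourhood of the image of $o$ in $B\git T$. Every invariant open neighbourhood of $o$ contains such a preimage. In particular, any equivariant vector bundle becomes equivariantly trivial after shrinking, and we may assume that $\Theta$ is given by a character $\theta$ of $T$.

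First suppose that $s=2$ and that $\RHom_B(\cF_2,\cF_1)$ is represented by an equivariant complex of free modules
\[ U\otimes\cO_B\stackrel{\varphi}{\longrightarrow}K^1\longrightarrow K^2\longrightarrow\cdots \]
starting in degree zero. This complex computes homomorphisms and extensions after any affine base change. Let $Y_B$ be the scheme-theoretic kernel of $K^1\ra K^2$ in the total space of $K^1$. Then the base change of $\cS_\tau$ to $B\git T$ is $[Y_B/(U\rtimes T)]$, where the vector group $U$ acts by translation through $\varphi$.

Now suppose that $s=3$ and that $B$ is smooth. Assume that
\begin{itemize}
\item $\RHom_B(\cF_2,\cF_1)$ is represented by an equivariant map $\varphi:U\otimes\cO_B\ra V_{12}\otimes\cO_B$;
\item at every point of $B$ we have $\Hom(\cF_3,\cF_2)=0$ and $\Ext^{\geq2}(\cF_3,\cF_i)=0$ for $i=1,2$;
\item for $i=1,2$ the spaces $\Ext^1(\cF_3,\cF_i)$ form an equivariantly trivial bundle $V_{i3}\otimes\cO_B$.
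\end{itemize}
Let $\cE'$ be the universal extension of $\cF_2$ by $\cF_1$ over $B\times V_{12}$. The spaces $\Ext^1(\cF_3,\cE')$ form a $(U\rtimes T)$-equivariant vector bundle $\cV$, whose formation commutes with base change, and there is an exact sequence
\[ 0\ra V_{13}\otimes\cO\ra\cV\ra V_{23}\otimes\cO\ra0 . \]
Let $Y_B$ be the total space of $\cV$. A $T$-equivariant splitting identifies it with $B\times V_{12}\times V_{23}\times V_{13}$.

\begin{lemma}\label{action}
The action of $u\in U$ on $Y_B$ has the form
\[ (b,z,v,w)\mapsto(b,\ z+\varphi_b(u),\ v,\ w+m_b(u)v), \]
where $m_b(u):V_{23}\ra V_{13}$ is linear in $u$. If $\varphi_b=0$, then $m_b(u)$ is composition with the homomorphism $u$.
\end{lemma}
\begin{proof}
The group $U$ acts trivially on the subbundle and the quotient bundle, so the action has this form for some $m(b,z,u)$. The scalars of $\cF_1$ act with weight one on $z$, $u$ and $w$, and trivially on $b$ and $v$. Hence $m$ is linear in $(z,u)$. As it vanishes for $u=0$, it does not depend on $z$. If $\varphi_b=0$ and $z=0$, then $u$ acts through the automorphism $1+u$ of $\cF_1\oplus\cF_2$.
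\end{proof}

In both cases we use only two properties of $Y_B$. Firstly, a $U$-invariant function on $Y_B$ of degree $k\theta$ defines an element of $\cR_k(B\git T)$. Secondly, a morphism from an affine scheme to $Y_B$ defines a family in $\cS_\tau$ up to isomorphism, and translating the morphism by an element of $U$ gives an isomorphic family.

\section{A criterion for infinite generation}\label{criterion}

\subsection{Nagata's invariants}

Let $t\in\CC^n$ act on $\CC[x,y]=\CC[x_1,\dots,x_n,y_1,\dots,y_n]$ by fixing $x_i$ and sending $y_i$ to $y_i+t_ix_i$. For a linear subspace $H\subset\CC^n$ let $N_H=\CC[x,y]^H$, graded by total degree.

\begin{thm}[Mukai \cite{mukai}]\label{mukaithm}
If $H\subset\CC^n$ is a very general subspace of codimension $r$ and
\[ \frac12+\frac1r+\frac1{n-r}\leq1, \]
then $N_H$ is not finitely generated.
\end{thm}

Let $n\geq9$, and let $\ell$ be a complex $3\times n$ matrix which is \emph{generic}, in the sense that its entries are algebraically independent over $\QQ$. A very general matrix is generic, and any two generic matrices are conjugate under an automorphism of $\CC$. Therefore Theorem \ref{mukaithm} applies both to the row space of $\ell$ and to its kernel.

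We need to let the matrix vary. Let $\lambda=(\lambda_{ai})$ be a $3\times n$ matrix of variables and let $w=(w_1,w_2,w_3)$. Consider the following two actions, which fix $\lambda$ and $x$.
\begin{itemize}
\item[(A)] $u\in U=\CC^3$ acts on $\CC[\lambda,x,y]$ by $y_i\mapsto y_i+x_i\sum_au_a\lambda_{ai}$. Here we let $H$ be the row space of $\ell$, identified with $U$.
\item[(B)] $t\in U=\CC^n$ acts on $\CC[\lambda,x,y,w]$ by $y_i\mapsto y_i+t_ix_i$ and $w\mapsto w+\lambda t$. Here we let $H=\ker\ell\subset U$.
\end{itemize}

\begin{lemma}\label{spread}
In either case, the substitution $\lambda=\ell$, $w=0$ maps the $U$-invariants onto $N_H$.
\end{lemma}
\begin{proof}
The invariants are the common kernel of finitely many derivations, which are defined over $\QQ[\lambda]$ and linear over this ring. The homomorphism $\QQ[\lambda]\ra\CC$ given by $\ell$ is flat, as it factors through the fraction field. So every invariant of the action with $\lambda=\ell$ lifts. This proves the claim for (A). For (B), choose a right inverse $\sigma$ of $\ell$. Then $F\in N_H$ is the restriction to $w=0$ of the $U$-invariant $F(x_i,\,y_i-(\sigma w)_ix_i)$.
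\end{proof}

\subsection{Nagata points}

Let $\fn\subset N_H$ be the ideal of elements of positive degree. As $N_H$ is not finitely generated, $\fn/\fn^2$ is infinite dimensional. The action of $H$ is linear, so $\widehat N_H:=\CC[[x,y]]^H$ is the product of the graded pieces of $N_H$. It surjects onto each of the Artinian local rings $N_H/(N_H)_{>D}$, and the embedding dimensions of these rings tend to infinity with $D$.

\begin{defn}
A sheaf $\cE$ in $\cS_\tau^{ss}(\Theta)$ is a \emph{Nagata point} for $\Theta$ if, for some $H$ as in (A) or (B), there is a morphism $\nu:\Spec\CC[[x,y]]\ra\cS_\tau$ sending the closed point to $\cE$, such that:
\begin{enumerate}
\item $\nu\circ h\cong\nu$ for all $h\in H$;
\item the resulting homomorphism $\cO_{Q(\Theta),q(\cE)}\ra\widehat N_H$ surjects onto $N_H/(N_H)_{>D}$ for all $D$.
\end{enumerate}
\end{defn}

\begin{prop}\label{consequences}
If $\cE$ is a Nagata point for $\Theta$, then statements i), ii) and iii) of Theorem \ref{main} hold.
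\end{prop}
\begin{proof}
The local ring at $q(\cE)$ has quotients of arbitrarily large embedding dimension, which gives i).

For the other parts, let $M_0$ be an affine neighbourhood of $\pi(\cE)$, and choose $\sigma\in\cR_k(M_0)$, with $k>0$, which does not vanish at $\cE$. The ring $\cR(M_0)_{(\sigma)}$ of fractions $F/\sigma^j$, where $F\in\cR_{jk}(M_0)$, already surjects onto each $N_H/(N_H)_{>D}$. Indeed its image is a finite dimensional local algebra, so localising does not enlarge it.

To prove ii), take $M_0$ to be the nonvanishing locus of a section of a very ample line bundle $\cO(1)$ on $M_\tau$. Fix $D$, and choose finitely many fractions $F_i/\sigma^j$ whose images generate $N_H/(N_H)_{>D}$. Local sections of $\cR$ extend to $M_\tau$ after twisting by a power of $\cO(1)$, and $\cS_\tau^{ss}(\Theta)$ is quasi-compact. Hence, for suitable $k'$ and $c$, there are finitely many sections of $\Theta^{k'}\otimes\pi^*\cO(c)$ which have no common zero on $\cS_\tau^{ss}(\Theta)$ and which have the $F_i/\sigma^j$ among their ratios, with a denominator not vanishing at $\cE$. They define a morphism
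\[ g_D:\cS_\tau^{ss}(\Theta)\ra\PP^l \]
such that the local ring at $g_D(\cE)$ surjects onto $N_H/(N_H)_{>D}$.

Suppose that $\cU$ is an open substack containing $\cE$ with a categorical quotient $q':\cU\ra Q'$ of finite type. The morphism $\nu$ factors through $\cU$, and $q'\circ\nu$ is $H$-invariant. So it induces a homomorphism $\widehat\cO_{Q',q'(\cE)}\ra\widehat N_H$. Since every $g_D|_{\cU}$ factors through $q'$, this Noetherian local ring surjects onto every $N_H/(N_H)_{>D}$. This is a contradiction.

To prove iii), use $(*)$ to choose $M_0$ so that its preimage is the nonvanishing locus of some $f\in H^0(\overline Y,\cL^e)^P$. For homogeneous $F\in\cR(M_0)$ and large $c$, the section $f^cF$ extends to $\overline Y$. We can take the extension to be invariant after increasing $c$, because its differences with its $P$-translates span a finite dimensional space of sections killed by a power of $f$. Choose such an exponent $c_0>0$ for $\sigma$, and suppose that
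\[ \epsilon=\frac ba<\frac{k}{ec_0}. \]
Then $\rho=\sigma^{be}f^{ak}$ extends to an element of $R_\epsilon(\chi)$ of degree $ek$ which does not vanish at $\cE$. Let $F\in\cR_{jk}(M_0)$. As $ak>c_0be$, the section
\[ (F/\sigma^j)\,\rho^l=F\,\sigma^{lbe-j}f^{lak} \]
extends to an element of $R_\epsilon(\chi)$ for all large $l$. Therefore $R_\epsilon(\chi)_{(\rho)}$ surjects onto every $N_H/(N_H)_{>D}$, and $R_\epsilon(\chi)$ is not finitely generated.
\end{proof}

The same proof applies if $\cS_\tau$ and $\overline Y$ are given their reduced structures, as the source of $\nu$ is reduced. We will recognise Nagata points by means of the next lemma.

\begin{lemma}\label{recognise}
Let $Y_B$ be as in $\S$\ref{local}. Suppose we are given $T$-homogeneous functions $\lambda_{ai},x_i,y_i$ (and $w_a$) on $Y_B$ on which $U$ acts as in (A) (or (B)), and $T$-homogeneous $U$-invariant functions $\eta_1,\dots,\eta_r$. Assume that:
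\begin{enumerate}
\item The degrees of $\lambda_{ai},x_i,y_i,w_a$ are nonnegative integral combinations of the degrees of the $\eta_j$.
\item We have $k\theta=\sum_jc_j\deg\eta_j$ for some positive integers $k,c_1,\dots,c_r$.
\item There is an $H$-equivariant morphism $\gamma:\Spec\CC[[x,y]]\ra Y_B$ along which $x_i$ and $y_i$ are the coordinates of the same name, while $\lambda=\ell$, $w=0$ and $\eta_j=1$.
\end{enumerate}
Then the sheaf defined by $\gamma$ at the closed point is a Nagata point for $\Theta$.
\end{lemma}
\begin{proof}
Let $\nu$ be the family defined by $\gamma$; then $\nu\circ h\cong\nu$ for $h\in H$. The function $\sigma=\prod_j\eta_j^{c_j}$ lies in $\cR_k(B\git T)$ and $\gamma^*\sigma=1$.

By Lemma \ref{spread}, each element of $N_H$ is $\gamma^*F$ for a $U$-invariant polynomial $F$ in the functions $\lambda,x,y,w$. The $T$-homogeneous components of $F$ are $U$-invariant, as $T$ normalises $U$. By i) and ii), for large $j$ we can multiply each component by a monomial in $\eta_1,\dots,\eta_r$ so that it has degree $jk\theta$. The sum $F'$ of these products lies in $\cR_{jk}(B\git T)$, and $\gamma^*(F'/\sigma^j)=\gamma^*F$.

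This gives the required surjectivity for the local ring of $Q(\Theta)\times_{M_\tau}(B\git T)$. That scheme is \'etale over $Q(\Theta)$, so the two local rings have the same image in each $N_H/(N_H)_{>D}$.
\end{proof}

\section{Varieties of dimension at least two}\label{higher}

\subsection{A stratum of rank two}

Let $d=\dim X\geq2$. Choose a nonempty smooth subscheme $\Gamma\subset X$ of pure codimension two. Choose a very ample line bundle $L$ such that
\begin{itemize}
\item $L$ has no higher cohomology on $X$;
\item $L\otimes\det N_{\Gamma/X}$ has a nonzero section and no higher cohomology on $\Gamma$.
\end{itemize}
Let $h=h^0(L)$, and let $W'$ consist of $h-3$ general points of $X$. Then $H^0(\cI_{W'}\otimes L)$ has dimension three and defines a dominant rational map $X\dashrightarrow\PP^2$. To see this, project from the points one at a time: projecting a nondegenerate variety from a general point on it preserves its dimension, unless the variety is the whole projective space.

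Let $n\geq9$ and let $\ell$ be a very general $3\times n$ matrix. By dominance, there is a set $Z$ of $n$ points outside $\Gamma\cup W'$ at which a fixed basis of $H^0(\cI_{W'}\otimes L)$ takes the columns of $\ell$ as its values, for suitable bases of the fibres of $L$. Let $\tau$ be the type with quotients
\[ \cI_{W'\cup Z}\otimes L\qquad\text{and}\qquad\cI_{\Gamma\cup Z}. \]
These sheaves have rank one, so they are stable, and the first has the larger slope.

Take a chart $(B,o)$ at this pair, with $T=(\CC^*)^2$ acting trivially on $B$. A flat family of torsion free sheaves of rank one embeds in its determinant with flat cokernel (cf.\ \cite{kollar} Lemma 6.13). After passing to an \'etale neighbourhood, we may therefore write
\[ \cF_1=\cI_{W}\otimes\cD_1,\qquad\cF_2=\cI_{\Gamma_B\cup\{p_1,\dots,p_n\}}\otimes\cD_2 . \]
Here $\cD_1$ and $\cD_2$ are line bundles, $\Gamma_B$ is smooth over $B$, and $W$ is a disjoint union of sections $q_1,\dots,q_{n+h-3}$. For $i\leq n$, both sections $p_i$ and $q_i$ specialise at $o$ to the $i$th point of $Z$. Choose local coordinates $z^1,\dots,z^d$ on $X$ at that point, and put
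\[ a_i=\big(z^k(q_i)-z^k(p_i)\big)_{k=1}^d\in\cO(B)^d . \]

The sections of $\cD_1\otimes\cD_2^{-1}$ which vanish along $q_i$ for all $i>n$ form a bundle of rank three. We trivialise it as $U\otimes\cO_B$, and we also trivialise $\cD_1\otimes\cD_2^{-1}$ along each $q_i$. Evaluation at $q_i$ is then a vector $\lambda_i\in\cO(B)^3$, and we can arrange that the matrix $\lambda=(\lambda_1,\dots,\lambda_n)$ equals $\ell$ at $o$. These data involve only $\cF_1$ and $\cD_2$. So we can make all the choices on an \'etale neighbourhood in $M^{ss}(X,P_1)\times\Pic(X)$ and pull them back to $B$.

\begin{lemma}\label{koszul}
After shrinking $B$, there is a nonzero free module $\cJ$ such that $\RHom_B(\cF_2,\cF_1)$ is represented by the complex
\[ U\otimes\cO_B\stackrel{\varphi}{\longrightarrow}\cJ\oplus\bigoplus_{i=1}^n\cO_B^d\longrightarrow\bigoplus_{i=1}^n\wedge^2\cO_B^d\longrightarrow\cdots\longrightarrow\bigoplus_{i=1}^n\wedge^{d-1}\cO_B^d \]
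in degrees $0,\dots,d-1$. Here $\varphi(u)=\big(0,((u\cdot\lambda_i)a_i)_i\big)$. The later differentials vanish on $\cJ$ and are $\pm a_i\wedge$ on the $i$th summand. If $d=2$, only the first two terms occur.
\end{lemma}
\begin{proof}
The complex we want is the shifted cone of the restriction map
\[ K'=\RHom_B(\cF_2,\cD_1)\ra K''=\RHom_B(\cF_2,\cD_1|_W). \]
Resolve the ideal of $p_i$ by the Koszul complex on the functions $z^k-z^k(p_i)$. This shows that $K''$ is the direct sum of $\cO_B^{h-3}$, in degree zero, and the $n$ complexes
\[ \cO_B^d\stackrel{a_i\wedge}{\longrightarrow}\wedge^2\cO_B^d\longrightarrow\cdots\longrightarrow\wedge^d\cO_B^d \]
in degrees $0,\dots,d-1$.

The sheaf of homomorphisms from $\cF_2$ to $\cD_1$ is $\cD_1\otimes\cD_2^{-1}$. The higher local Ext sheaves consist of its twist by $\det N$ on $\Gamma_B$, in degree one, and a line bundle on each $p_i$, in degree $d-1$. By the choice of $L$, after shrinking these sheaves have free direct images and no higher direct images. As $B$ is affine, it follows that
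\[ K'\cong\cH\oplus\cJ[-1]\oplus\cO_B^n[1-d], \]
where $\cH$ is free of rank $h$, the module $\cJ$ is free and nonzero, and the first two summands make up $\RHom_B(\cI_{\Gamma_B}\otimes\cD_2,\cD_1)$.

We describe $K'\ra K''$ on each summand. A section $f$ of $\cH$ is sent to its values $f(q_i)$ for $i>n$, together with the vectors $f(q_i)a_i$ for $i\leq n$. On $\cJ[-1]$ the map factors through $\RHom_B(\cI_{\Gamma_B}\otimes\cD_2,\cD_1|_W)$, which is concentrated in degree zero, so we may represent it by zero. On the last summand it is represented by a map $\cO_B^n\ra\bigoplus_i\wedge^d\cO_B^d$. This is invertible at $o$, since
\[ \Ext^{d-1}(\fm,\cO)\ra\Ext^{d-1}(\fm,\cO/\fm) \]
is an isomorphism for a regular local ring $(\cO,\fm)$ of dimension $d$.

After shrinking, the last map is an acyclic subcomplex of the cone, and we divide by it. Finally $\cH\ra\cO_B^{h-3}$ is surjective with kernel $U\otimes\cO_B$, and passing to this kernel gives the stated complex.
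\end{proof}

\begin{prop}\label{ranktwo}
There is a sheaf of type $\tau$ which is a Nagata point for every positive $\Theta$.
\end{prop}
\begin{proof}
By Lemma \ref{koszul}, the scheme $Y_B$ consists of tuples $(b,j,v_1,\dots,v_n)$, with $j$ in the fibre of $\cJ$ and $v_i\in\CC^d$. If $d\geq3$, these are subject to the equations $a_i\wedge v_i=0$. Let $x_i$ and $y_i$ be the first components of $a_i$ and $v_i$, and let $\eta$ be the first coordinate of $j$. Then $U$ acts on $\lambda,x,y$ as in (A) and fixes $\eta$.

The functions $\lambda$ and $x$ have degree zero, while $y_i$ and $\eta$ have degree $(1,-1)$. Since $\theta=\theta_1(1,-1)$ with $\theta_1>0$, conditions i) and ii) of Lemma \ref{recognise} hold.

For iii), define $\Spec\CC[[x]]\ra B$ by keeping $\cF_1$, $\cD_2$ and $\Gamma$ fixed and moving each $p_i$ so that $a_i=(x_i,0,\dots,0)$. Along this family $\lambda=\ell$. Put $j=(1,0,\dots,0)$ and $v_i=(y_i,0,\dots,0)$. Then $a_i\wedge v_i=0$, and we obtain an $H$-equivariant morphism $\gamma$ as required. It does not depend on $\Theta$.
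\end{proof}

\begin{rmk}
On a surface, $\Gamma$ can be any nonempty finite set and $L$ any very ample line bundle without higher cohomology. The proposition therefore covers all types with quotients $\cI_{W_1}\otimes L$ and $\cI_{W_2}$, where $W_1$ and $W_2$ are finite subschemes with
\[ 6\leq|W_1|-h^0(L)\leq|W_2|-4 . \]
Taking $L=\cO_{\PP^2}(1)$ gives the examples in the introduction.
\end{rmk}

\subsection{A stratum with no good open subset of the base}

\begin{proof}[Proof of Theorem \ref{generic}]
Here $M_\tau$ is the product of the Hilbert schemes of four and of nine points in $\PP^2$. It suffices to find a Nagata point over a very general point $(\Gamma,Z)$. Take a chart $B$ which is open in the space of thirteen ordered distinct points, such that $\Gamma$ is not collinear, and let $T=(\CC^*)^3$ act trivially. Write $Z=\{p_1,\dots,p_9\}$.

We have $U=\Hom(\cF_2,\cF_1)=H^0(\cO(1))$ and $\dim V_{12}=4$, and $\varphi=0$. Moreover $\Hom(\cF_3,\cF_2)=0$, and $\Ext^2(\cF_j,\cF_i)=0$ for $i<j$. So the assumptions of $\S$\ref{local} hold after shrinking. Taking local extension classes at the points $p_i$ gives an isomorphism $V_{13}\cong\CC^9$ and an exact sequence
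\[ 0\ra H^1(\cI_\Gamma(1))\ra V_{23}\ra\CC^9\ra0, \]
whose first term is one dimensional. Choose frames along the $p_i$ for $\cO(1)$ and for the local Ext sheaves. Let $y_i$ and $x_i$ be the resulting coordinates on $V_{13}$ and on the quotient of $V_{23}$. Complete the $x_i$ to a system of linear coordinates on $V_{23}$ by a function $\eta_2$, and let $\eta_1$ be a coordinate on $V_{12}$.

By Lemma \ref{action}, a linear form $u\in U$ acts by $y_i\mapsto y_i+u(p_i)x_i$ and fixes the other coordinates. This is (A), where the columns of $\lambda$ are homogeneous coordinates of the $p_i$. As $Z$ is very general, we can choose the frames so that $\lambda(o)$ is generic.

If $e_1,e_2,e_3$ are the standard characters of $T$, then
\[ \deg\eta_1=e_1-e_2,\qquad\deg\eta_2=\deg x_i=e_2-e_3,\qquad\deg y_i=e_1-e_3 . \]
Also $\theta=\theta_1\deg\eta_1-\theta_3\deg\eta_2$, with $\theta_1>0>\theta_3$. Define $\gamma$ by taking $b=o$, a fixed point of $V_{12}$ with $\eta_1=1$, and $\eta_2=1$. Then Lemma \ref{recognise} applies.
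\end{proof}

\section{Vector bundles on curves}\label{curves}

Let $X$ be a curve of genus $g\geq2$. Torsion free sheaves now have no singular points, and we realise the action (B) instead, with $n=9$.

\subsection{The graded bundle}

\begin{lemma}\label{bundles}
There are pairwise non-isomorphic line bundles $L_0,\dots,L_9$ of degree zero, a stable bundle $A$ of rank $11$ and degree $1$, and a stable bundle $C$ of rank $41$ and degree $4-41(g-1)$, such that:
\begin{enumerate}
\item There is an exact sequence $0\ra L_1\oplus\dots\oplus L_9\ra A\ra A'\ra0$ with $\Hom(L_j,A')=0$ for $0\leq j\leq9$.
\item We have $\Hom(C,A)=0$, and $\Hom(C,L_j)=0$ for $0\leq j\leq9$.
\item The map $\Ext^1(C,L_i)\ra\Ext^1(C,A)$ is surjective for $1\leq i\leq9$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $p\in X$, and choose $L_0,\dots,L_{11}\in\Pic^0(X)$ such that $H^0(L_i\otimes L_j^{-1}(p))=0$ for $i\neq j$. This is possible because $g\geq2$. Let $E=L_1\oplus\dots\oplus L_{11}$. Let $A\subset E(p)$ be generated by $E$ and a local section all of whose components have a pole at $p$.

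Suppose that $A_0$ is a proper subbundle of $A$ of positive degree. Then $A_0\cap E$ has nonnegative degree, so it is a sum of some of the $L_i$. Every proper sum of this kind is saturated in $A$. Hence $A_0=A_0\cap E$ has degree zero, which is a contradiction. Thus $A$ is stable. As $A'$ embeds in $(L_{10}\oplus L_{11})(p)$, we obtain i).

Let $\Omega\subset\Pic^{g-1}(X)$ be the open set of line bundles $S$ with $H^1(S\otimes A)=0$ and $H^0(S\otimes L_0)=0$. For $S\in\Omega$ the bundle $S\otimes A$ has a unique nonzero section up to scale. We claim that, for each $1\leq i\leq11$, there is an $S\in\Omega$ for which this section lies in $S\otimes L_i$.

Take $S\otimes L_i=\omega_X(-\Delta)$, where $\Delta$ is a general effective divisor of degree $g-1$. Distinct translates of the irreducible theta divisor are distinct, so $S\otimes L_j$ has no cohomology for $j\neq i$. Thus $H^1(S\otimes E)=H^1(S\otimes L_i)$ is one dimensional. Since $H^1(S\otimes L_i(p))=0$, the connecting map from $S\otimes A/E$ onto this space is surjective. Hence $H^1(S\otimes A)=0$, and the claim follows.

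Choose a point $p'\neq p$ at which none of these eleven sections vanishes. Evaluation at $p'$ defines a rational map $S\mapsto v(S)$ from the irreducible variety $\Omega$ to the space of lines in the fibre $A_{p'}$. Its image contains every line $(L_i)_{p'}$, so it spans $A_{p'}$. Therefore, for general $S_1,\dots,S_{11}\in\Omega$, the lines $v(S_k)$ span $A_{p'}$, and the first ten of them span $(A/L_i)_{p'}$ for every $i\geq1$.

For $r=10$ and $r=11$, let $D_r$ be the kernel of a map $S_1\oplus\dots\oplus S_r\ra\cO_{p'}$ which is nonzero on each summand. Tensoring with $A$ gives
\[ H^0(D_r\otimes A)=0,\qquad H^1(D_r\otimes A)=A_{p'}/\langle v(S_1),\dots,v(S_r)\rangle . \]
The line $(L_i)_{p'}$ surjects onto the last space, and this map factors through $H^1(D_r\otimes L_i)$. So the bundle $D=D_{10}^{\oplus3}\oplus D_{11}$, of rank $41$ and degree $41(g-1)-4$, satisfies
\[ H^0(D\otimes A)=H^0(D\otimes L_0)=0,\qquad H^1(D\otimes A/L_i)=0\quad(1\leq i\leq9). \]
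These conditions are open. The stack of bundles of given rank and degree is irreducible and, as $g\geq2$, contains stable bundles. We may therefore replace $D$ by a stable bundle, and then $C=D^\vee$ satisfies ii) and iii).
\end{proof}

By Riemann--Roch,
\[ \dim\Ext^1(C,A)=3,\qquad\dim\Ext^1(C,L_j)=4,\qquad\dim\Ext^1(L_j,A')=2g-3>0 . \]
Let $F=L_0\oplus\dots\oplus L_9$, and let $\tau$ be the type with quotients $A,F,C$. The automorphism group of this triple is a torus $T$, with standard characters $e_A,e_0,\dots,e_9,e_C$.

Apply Luna's slice theorem \cite{luna} to the smooth parameter schemes of semistable bundles. This gives a smooth chart $(B,o)$ at $(A,F,C)$ and an equivariant \'etale map to its tangent space
\[ \mathbb T=\Ext^1(A,A)\oplus\Ext^1(F,F)\oplus\Ext^1(C,C). \]
The derivative of this map at $o$ is the identity, and it induces an isomorphism
\begin{equation}\label{slice}
B\cong\mathbb T\times_{\mathbb T\git T}(B\git T).
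\end{equation}
For $i\neq k$, let $\xi_{ik}^\mu$, with $1\leq\mu\leq g-1$, be linear coordinates on $\Ext^1(L_k,L_i)$. We regard them as functions on $B$ of degree $e_i-e_k$. The remaining coordinates on $\mathbb T$ have degree zero.

After shrinking, the assumptions of $\S$\ref{local} hold, with $\varphi_o=0$ and
\[ U=\Hom(F,A),\quad V_{12}=\Ext^1(F,A),\quad V_{23}=\Ext^1(C,F),\quad V_{13}=\Ext^1(C,A). \]
By Lemma \ref{bundles} i), the inclusions $u_i:L_i\ra A$ for $1\leq i\leq9$ form a basis of $U$. Let $t_i$ be the dual coordinates, which have degree $e_A-e_i$, and put $t_0=0$ and $u_0=0$. The derivative of $\varphi$ at $o$ is the usual first order obstruction to deforming a homomorphism. Up to an overall sign, it sends a tangent vector $(\alpha,\xi,\alpha')\in\mathbb T$ to the map
\begin{equation}\label{derivative}
u\mapsto\alpha\circ u-u\circ\xi .
\end{equation}

\subsection{Separating the nine homomorphisms}

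For a linear form $\zeta\in V_{12}^\vee\otimes\cO(B)$, write
\[ \partial\zeta=\zeta\circ\varphi\in\bigoplus_{i=1}^9t_i\,\cO(B). \]
Thus $t\in U$ sends $\zeta$ to $\zeta+\partial\zeta$. To obtain the action (B), we need forms for which $\partial\zeta$ involves only one of the $t_i$.

For $0\leq j\leq9$ there is an exact sequence
\begin{equation}\label{extseq}
0\ra\bigoplus_{i=1}^9\Ext^1(L_j,L_i)\ra\Ext^1(L_j,A)\ra\Ext^1(L_j,A')\ra0 .
\end{equation}
Choose a nonzero form $\zeta_j$ on $\Ext^1(L_j,A')$, and regard it as a form on $V_{12}$. By (\ref{derivative}), the linear part of $\partial\zeta_j$ at $o$ is $t_j\,\zeta_j(\alpha\circ u_j)$. So $\zeta_j$ has the desired property to first order, and we now correct it to all orders.

\begin{lemma}\label{diagonal}
After shrinking $B$, there are forms $y_0,\dots,y_9\in V_{12}^\vee\otimes\cO(B)$ and functions $x_1,\dots,x_9\in\cO(B)^T$ with the following properties. The form $y_j$ has degree $e_A-e_j$ and equals $\zeta_j$ at $o$, and
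\[ \partial y_0=0,\qquad\partial y_j=t_jx_j\quad(1\leq j\leq9). \]
\end{lemma}
\begin{proof}
Let $1\leq i\leq9$ and $k\neq i$. Using (\ref{extseq}), extend $\xi^\mu_{ik}$ to a form $\zeta_{ik}^\mu$ on $\Ext^1(L_k,A)$ which vanishes on the other summands of the first term. By (\ref{derivative}),
\begin{equation}\label{mixed}
\partial\zeta^\mu_{ik}=-t_i\,\xi^\mu_{ik}+t_k\,\zeta^\mu_{ik}(\alpha\circ u_k)+(\text{terms of order at least two at }o).
\end{equation}
Let $K$ be the quotient of $\bigoplus_it_i\cO(B)$ by the submodule generated by these elements, and let $K_j$ be its part of degree $e_A-e_j$. This is a finite module over $\cO(B)^T$. We claim that, after shrinking, it is generated by $t_j$.

Let $\fm\subset\cO(B)^T$ be the maximal ideal at $o$. By Nakayama's lemma, we may prove the claim modulo $\fm$. By (\ref{slice}), the ring $\cO(B)/\fm\cO(B)$ is the quotient of $\cO(\mathbb T)$ by the ideal generated by the nonconstant invariant monomials. It is generated by the functions $\xi_{ik}^\mu$ and graded by order, and each of its $T$-weight spaces is finite dimensional. In this ring the second term of (\ref{mixed}) vanishes.

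Apart from $t_j$, the space $K_j/\fm K_j$ is spanned by elements $t_if$, where $i\geq1$, $i\neq j$ and $f$ is a monomial of degree $e_i-e_j$. Such a monomial can be written as $f=f'\xi_{ik}^\mu$ for some $k$ and $\mu$. Multiplying (\ref{mixed}) by $f'$ expresses $t_if$ as a combination of elements of the same kind and of higher order. The orders are bounded, so descending induction shows that all these elements vanish. This proves the claim.

We can therefore write
\[ \partial\zeta_j=\sum h^\mu_{ik}\,\partial\zeta^\mu_{ik}+t_jx_j, \]
where $x_j$ is invariant and $h^\mu_{ik}$ has degree $e_k-e_j$. Now compare the coefficients of $t_i\xi^\mu_{ik}$ in the linear parts at $o$. Neither $\partial\zeta_j$ nor $t_jx_j$ contributes, so $h^\mu_{ik}(o)=0$. Hence $y_j=\zeta_j-\sum h^\mu_{ik}\zeta^\mu_{ik}$ has the required properties.
\end{proof}

Shrink $B$ so that $y_0,\dots,y_9$ are linearly independent at every point.

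\begin{lemma}\label{family}
There is a morphism $\delta:\Spec\CC[[x_1,\dots,x_9]]\ra B$, whose closed point has the same image as $o$ in $B\git T$, such that:
\begin{enumerate}
\item Along $\delta$, the functions $x_i$ are the coordinates of the same name, and $\xi_{0i}^1=1$ for $1\leq i\leq9$.
\item There are $z_0,\dots,z_9\in V_{12}\otimes\CC[[x]]$ such that, along $\delta$, we have $\varphi(u_j)=x_jz_j$ for $j\geq1$, and $(y_i(z_j))_{0\leq i,j\leq9}$ is the identity matrix.
\end{enumerate}
\end{lemma}
\begin{proof}
The coordinates of the component of $\varphi(u_i)$ in $\Ext^1(L_j,A)$ are functions of degree $e_i-e_j$. So on the smooth fixed locus $B^T$ we obtain a morphism
\[ (\varphi(u_1),\dots,\varphi(u_9)):B^T\ra\bigoplus_{j=1}^9\Ext^1(L_j,A). \]
It is smooth at $o$ by (\ref{derivative}), since on a curve the restriction $\Ext^1(A,A)\ra\Ext^1(L_1\oplus\dots\oplus L_9,A)$ is surjective. Choose $z_j'\in\Ext^1(L_j,A)$ with $\zeta_j(z_j')=1$. By smoothness there is a morphism $\delta':\Spec\CC[[x_1',\dots,x_9']]\ra B^T$, centred at $o$, along which $\varphi(u_j)=x_j'z_j'$. Then $x_j=x_j'\,y_j(z_j')$ is a unit multiple of $x_j'$, so the $x_j$ are also formal coordinates. Put $z_j=z_j'/y_j(z_j')$, so that $\varphi(u_j)=x_jz_j$ along $\delta'$.

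Choose $\xi\in\bigoplus_{i\geq1}\Ext^1(L_i,L_0)\subset\mathbb T$ with all $\xi^1_{0i}=1$. Adding $\xi$ to a fixed vector of $\mathbb T$ does not change its image in $\mathbb T\git T$. By (\ref{slice}), we can therefore define $\delta$ by adding $\xi$ to the $\mathbb T$-component of $\delta'$.

Invariant functions have the same pullback along $\delta$ and $\delta'$. A homogeneous function vanishes along $\delta$ unless its degree is a nonnegative combination of the characters $e_0-e_k$. In particular this applies to functions of degree $e_i-e_j$ with $i\geq1$ and $i\neq j$. Hence $\varphi(u_j)=x_jz_j$ also holds along $\delta$.

For $j\geq1$, the values $y_i(z_j)$ now follow from Lemma \ref{diagonal} on dividing by $x_j$. A suitable $z_0$ exists because the $y_i$ are independent at every point of $B$.
\end{proof}

\subsection{The Nagata point}

\begin{prop}\label{curveprop}
There is a bundle of type $\tau$ which is a Nagata point for every positive $\Theta$.
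\end{prop}
\begin{proof}
We work on $Y_B=B\times V_{12}\times V_{23}\times V_{13}$. Let $w_1,w_2,w_3$ be coordinates on $V_{13}$. With the notation of Lemma \ref{action}, put
\[ \lambda_{ai}=w_a\big(m_b(u_i)v\big)\qquad(1\leq a\leq3,\ 1\leq i\leq9). \]
By Lemmas \ref{action} and \ref{diagonal}, the group $U=\CC^9$ acts on $\lambda$, $w$ and the $x_i,y_i$ with $1\leq i\leq9$ as in (B).

At $o$, Lemma \ref{bundles} iii) shows that $\lambda_{1i},\lambda_{2i},\lambda_{3i}$ are independent forms on the four dimensional summand $\Ext^1(C,L_i)$ of $V_{23}$. Complete them to a basis by a form $\kappa_i$, and let $\kappa_0$ be a nonzero form on $\Ext^1(C,L_0)$. After shrinking, the forms $\lambda_{ai}$ and $\kappa_j$ on $V_{23}$ are independent at every point of $B$. Put $\eta_0=y_0$ and $\eta_i=y_0\,\xi^1_{0i}$ for $1\leq i\leq9$. The twenty functions $\eta_j$ and $\kappa_j$ are $U$-invariant, and we use them as the auxiliary functions in Lemma \ref{recognise}.

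The degrees are
\[ \deg\eta_j=\deg y_j=e_A-e_j,\qquad\deg\kappa_j=e_j-e_C,\qquad\deg\lambda_{ai}=e_i-e_C, \]
together with $\deg w_a=e_A-e_C$ and $\deg x_i=0$. This gives condition i).

The coefficients of $e_0,\dots,e_9$ in the character $\theta$ are equal. Indeed they do not change as the $L_j$ vary in $\Pic^0(X)$, and when all the $L_j$ are isomorphic the character extends to $\GL_{10}$. Since $\theta_1+\theta_2+\theta_3=0$, we get
\[ 10\,\theta=\theta_1\sum_{j=0}^9\deg\eta_j-\theta_3\sum_{j=0}^9\deg\kappa_j . \]
Positivity means that $\theta_1>0>\theta_3$, so condition ii) holds.

For iii), take $\delta$ and $z_j$ from Lemma \ref{family}. By the independence above, there is $v\in V_{23}\otimes\CC[[x]]$ with $\lambda=\ell$ and all $\kappa_j=1$ along $\delta$. Define
\[ \gamma=\Big(\delta,\ z_0+\sum_{j=1}^9y_jz_j,\ v,\ 0\Big):\Spec\CC[[x,y]]\ra Y_B . \]
Along $\gamma$ all the functions take the required values. An element $t\in H=\ker\ell$ adds $\sum_jt_jx_jz_j$ to the second component and $\ell t=0$ to the fourth. So $\gamma$ is $H$-equivariant and Lemma \ref{recognise} applies. Again $\gamma$ does not depend on $\Theta$.
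\end{proof}

\section{Consequences for quotients of the strata}\label{conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Proposition \ref{consequences} with Proposition \ref{ranktwo} if $\dim X\geq2$, and with Proposition \ref{curveprop} if $X$ is a curve.
\end{proof}

\begin{rmk}
On a curve of genus at most one, Serre duality gives $\Ext^1(\cF_j,\cF_i)=0$ for $i<j$. So the scalars of the $\cF_i$ are automorphisms of every point of the smooth stack $\cS_\tau$, and $\cR_k(\Theta)=0$ for positive $\Theta$ and $k>0$. Consequently, for $X$ of positive dimension, the algebras $\cR(\Theta)$ are finitely generated for all $\tau$ and all positive $\Theta$ if and only if $X$ is a curve of genus at most one.
\end{rmk}

\begin{rmk}
For complexes concentrated in a single degree, the stability conditions of \cite{hoskins} reduce to Gieseker stability. Our strata therefore occur among the strata of complexes considered there, for every choice of stability parameters. The proof of iii) applies to any projective completion satisfying $(*)$.
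\end{rmk}

\begin{rmk}
Let $\widehat U\subset P$ be generated by the unipotent radical and the one-parameter subgroup $\lambda_\beta$. Then $R_\epsilon(\chi)$ is the ring of invariants of the reductive group $P/\widehat U$ in the corresponding ring of $\widehat U$-invariants. In the situation of Theorem \ref{main} iii), the latter ring is therefore not finitely generated either. So the stabiliser hypotheses in the finite generation theorems of \cite{BDHK} and \cite{HHJ} cannot be omitted, even for the smooth strata of vector bundles on a curve.
\end{rmk}

Our results concern whole strata and small perturbations. They do not affect the moduli spaces obtained by subdividing or blowing up a stratum, or by adding a rigidification as in \cite{HK}. We do not know whether finite generation can fail for types of length two on a curve, or for complexes with several nonzero terms on a curve of genus at most one.

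\end{document}
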